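# Magnetization of Arbitrarily Layered Planar Magnets and the Square-Root Tail of the Anomalous Griffiths Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove matching upper and lower bounds on the magnetization of a three-dimensional XY model whose Kosterlitz-Thouless planes are stacked, in any sequence, inside a paramagnetic matrix. Up to constants, its logarithm is a sum over scales of the inverse number of phase-locked planes. This gives a necessary and sufficient condition for long-range order. In a random stack with mean plane spacing $R$, a typical layer has magnetization $e^{-\Theta(R)}$, the existing estimate for the anomalously elastic phase. The bulk magnetization is much larger, $e^{-\Theta(\sqrt R)}$, and is carried by rare graded stacks. We also find the equation of state and, for exponentially distributed exchange, the exact rate of the double-exponential tail.

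---

Disorder that is constant along some directions creates rare regions of infinite extent, and these can dominate the thermodynamics. In the McCoy-Wu model [1], for instance, average and typical quantities obey different laws [2].

For randomly layered planar magnets and superfluids, Mohan, Goldbart, Narayanan, Toner, and Vojta [3] predicted a Griffiths phase that is magnetized but has no stiffness across the layers. It consists of rare Kosterlitz-Thouless (KT) slabs [4] at a mean spacing $R$. Their estimates are $-\ln m\sim R$ for the spontaneous magnetization and $-\ln m\sim(|\ln H|\ln R)^{1/2}$ in a field. Pekker, Refael, and Demler [5] reached the same phase diagram with a renormalization group in which locked layers add their stiffnesses, and simulations support it [6,7]. These works rely on scaling arguments or numerics. Proofs of XY order without reflection positivity exist at low temperature [8,9], but do not address these laws.

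In this Letter, we determine the magnetization for every stacking sequence. Call a layer *strong* if, in isolation, it is at or below its KT temperature. The other, *weak* layers are assumed to be paramagnetic when stacked by themselves. Let $N_k(z)$ be the number of layers, including $z$, that can be reached from layer $z$ by jumps of length at most $k$ landing only on strong layers. With $\ell=\ln(T/H)\ge1$, define

$$S_z(\ell)=\sum_{1\le k\le \ell}\frac1{N_k(z)} .\tag{1}$$

Our main result is that the magnetization of layer $z$ obeys

$$c\,S_z(\ell)-C\;\le\;-\ln m_z(H)\;\le\;C\,S_z(\ell)+C .\tag{2}$$

Here and below, $c$ and $C$ are positive constants, independent of the sequence, the layer, and the field. They may change from line to line, and $\asymp$ means equality up to such factors.

In particular, *a stack is spontaneously magnetized if and only if $\sum_k1/N_k<\infty$.* This holds for every stationary ergodic sequence containing strong layers, however it is correlated. It can even hold at zero density. Strong layers at $z=\pm\lfloor i^s\rfloor$, $s>1$, give $N_k\asymp k^{1/(s-1)}$, and so order precisely when $s<2$.

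Now let the layers be strong independently with probability $1/R$. An overbar denotes the disorder average, and $m=\overline{m_z}$ is the bulk magnetization. For large $R$ and $H\to0^+$,

$$-\overline{\ln m_z}\asymp R,\qquad -\ln m\asymp R^{1/2}.\tag{3}$$

The zero-field estimate of Ref. [3] thus describes a typical layer, and the bulk value is exponentially larger. In a field,

$$-\ln m(H)\asymp\big[\ell\,\ln(eR/\ell)\big]^{1/2}\qquad(\ln R\le\ell\le R),\tag{4}$$

while $-\ln m\asymp R^{1/2}$ for all $\ell\ge R$. This proves the field law of Ref. [3] for $\ln R\le\ell\le R^{1-\epsilon}$ and replaces it at weaker fields.

Finally, let the in-plane exchange be independent from layer to layer, with $\mathrm{Prob}(J^\parallel_z>J)=e^{-J/J_0}$. The system is then magnetized at every temperature, and

$$\lim_{T\to\infty}\frac{\ln\ln(1/m)}{T}=\frac{K_c}{2J_0},\qquad \lim_{T\to\infty}\frac{\ln\overline{\ln(1/m_z)}}{T}=\frac{K_c}{J_0},\tag{5}$$

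where $K_c$ is the KT coupling of the square lattice.

The rest of the Letter contains the proofs. Sites are $r=(x,z)$ with $x\in\mathbb Z^2$, spins are $\sigma_r=e^{i\theta_r}$, and

$$-\frac{\mathcal H}{T}=\sum_r\Big[K_z\sum_{e=\hat x,\hat y}\cos(\theta_r-\theta_{r+e})+\kappa\cos(\theta_r-\theta_{r+\hat z})+h\cos\theta_r\Big],\tag{6}$$

with $K_z=J_z^\parallel/T$, $\kappa=J^\perp/T>0$, and $h=H/T$. We define $m_z=\langle\cos\theta_r\rangle$ in the limit of large free boxes. We write $G(r,r')=\langle\sigma_r\bar\sigma_{r'}\rangle$, use the maximum norm $|x|$, and set $\Lambda_n=[-n,n]^2$. The field is represented by bonds to a ghost spin.

The hypotheses for (2)–(4) are as follows. Strong layers have $K_c\le K_z\le K_u$, where $K_c$ is the threshold for exponential decay in the plane. Weak layers have $0\le K_z\le K_l$, and the uniform stack with couplings $(K_l,\kappa)$ satisfies $G\le Ce^{-(|x-x'|+|z-z'|)/\xi}$ in zero field. For the binary model of Ref. [3], this means that $T$ lies above the lower Griffiths temperature and $T\le J_u/K_c$.

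The picture behind (2) is simple. Planes a distance $k$ apart have a coupling of order $e^{-k/\xi}$, so they lock on in-plane lengths $L$ with $\ln L\gtrsim k$. A group of $N$ locked planes has spin-wave exponent $\eta\propto1/N$ [3,5]. Each unit of $\ln L$ therefore lowers $\ln m_z$ by about $1/N_k$.

To turn this into a proof, we use three standard inequalities:

- Ginibre [10]: correlations $\langle\cos(n\cdot\theta)\rangle$, with $n$ an integer vector, are nonnegative and increase with every coupling.
- Messager, Miracle-Solé, and Pfister [11]: phase shifts on the bonds cannot raise $|\langle\sigma_r\bar\sigma_{r'}\rangle|$ above its ferromagnetic value.
- Reflection [12]: if a planar domain is symmetric under an axial or diagonal lattice reflection $\mathcal R$, and $x,y$ lie on the same side of the mirror, then $G(x,y)\ge G(x,\mathcal Ry)$.

We also use the random-walk representation [13]. For soft spins with weight $e^{-\mu(|\sigma|^2-1)^2}$ in zero field,

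$$\langle\sigma_yF\rangle=\sum_{y'}\int d\nu_{yy'}(t)\,\langle\partial F/\partial\bar\sigma_{y'}\rangle_t .\tag{7}$$

Here $\nu_{yy'}=\nu_{y'y}$ is a positive measure of mass $G(y,y')$, and $\langle\cdot\rangle_t$ has the extra weight $\exp(-2\mu\sum_r t_r|\sigma_r|^2)$ with $t_r\ge0$. By Ginibre's inequality, $0\le\langle F\rangle_t\le\langle F\rangle$ if $F$ has nonnegative Taylor coefficients. The following consequences survive the limit $\mu\to\infty$. First,

$$\langle\sigma_x\bar\sigma_y\bar\sigma_{x'}\sigma_{y'}\rangle\le G(x,y)G(x',y')+G(x,x')G(y,y').\tag{8}$$

Second, take $F=\exp\sum_y(b_y\sigma_y+b'_y\bar\sigma_y)$ with $b,b'\ge0$. Then $g(y,y')=\int d\nu_{yy'}\langle F\rangle_t/\langle F\rangle$ is symmetric, $0\le g\le G$, and

$$\frac{\langle\sigma_yF\rangle}{\langle F\rangle}=\sum_{y'}g(y,y')b'_{y'},\qquad\frac{\langle\bar\sigma_yF\rangle}{\langle F\rangle}=\sum_{y'}g(y,y')b_{y'}.\tag{9}$$

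Third, for $b=b'$, applying (7) to $(\bar\sigma_{y'}-\sigma_{y'})F$ gives $2\langle\sin\theta_y\sin\theta_{y'}\rangle=g(y,y')\le G(y,y')$ in that field.

We begin with the upper bound on $m_z$. It uses the complex rotations of McBryan and Spencer [14]. A direct application would count the stiffness of all the weak layers, so we first eliminate them.

Replace $\nabla\theta_e$ by $\nabla\theta_e+i\alpha_e$ on each bond $e$, and let $\Psi[\alpha]=\ln(Z[\alpha]/Z[0])$. A Fourier expansion shows that $e^{\Psi}$ is the mean of $e^{\alpha\cdot j}$ in a positive measure on conserved integer currents $j$. Hence $\Psi$ is convex and unchanged by adding a gradient to $\alpha$. Taking the modulus of the integrand gives $\Psi\le\sum_eK_e(\cosh\alpha_e-1)$.

Moreover, $\Psi$ increases with the coupling of any bond $e_0$ on which $\alpha$ vanishes. To see this, give the twisted system angles $\phi+\psi$ and the untwisted one angles $\phi-\psi$. The derivative is then the mean of $-2\sin\nabla\phi_{e_0}\sin\nabla\psi_{e_0}$ with weight

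$$\exp\sum_e2K_e\cos(\nabla\phi_e+i\alpha_e/2)\cos(\nabla\psi_e+i\alpha_e/2).$$

After expanding the exponential, each term is a negative multiple of the square of an integral over $\phi$. The substitution $\phi\to-\phi$ shows that this integral is purely imaginary, so each term is nonnegative.

Call a layer *retained* if it is layer $z$ or has in-plane coupling above $K_l$. Let $u$ be a finitely supported function on the retained sites, zero elsewhere and at the ghost, with value $u_0$ at $(0,z)$. Add a bond of unit coupling from $(0,z)$ to the ghost, and twist only this bond, by $u_0$. Its Fourier expansion gives

$$e^{\Psi}\ge e^{-1}I_1(1)\,m_z\,e^{u_0},$$

where $I_n$ is the modified Bessel function. A gauge transformation moves the twist to the original bonds, where it becomes $\nabla u=\alpha_1+\alpha_2$. The part $\alpha_2$ lives on the bonds between retained and unretained layers. By convexity, $\Psi\le\frac12\Psi[2\alpha_1]+\frac12\Psi[2\alpha_2]$. We use the cosh bound for the first term.

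The second term can only increase if all retained spins are pinned to the ghost. The other spins then see the factor $F$ of (9), with $b_y,b'_y=\frac12\sum_rK_{yr}e^{\pm2u_r}$. Here $r$ runs over the ghost and the retained neighbors of $y$. Replace $u$ by $su$. Equation (9) and the symmetry of $g$ give

$$\frac{d\ln\langle F\rangle}{ds}=\frac12\sum_{r,r',y,y'}K_{yr}\,g(y,y')\,K_{y'r'}\,(u_r-u_{r'})\sinh 2s(u_r-u_{r'}).$$

Every term is nonnegative, so we may replace $g$ by the exponentially decaying correlation of the weak material. Integrating over $0\le s\le1$ yields

$$\ln m_z\le C-u_0+C\sum_{r,r'}\mathcal J_{rr'}\big[\cosh2(u_r-u_{r'})-1\big]+Ch\sum_r\big[\cosh2u_r-1\big].\tag{10}$$

The sums now involve retained sites only. The kernel $\mathcal J_{rr'}$ equals $e^{-(|x-x'|+|z-z'|)/\xi}$ for $r=(x,z)$ and $r'=(x',z')$, plus the in-plane coupling if these sites are neighbors in a layer.

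Let $d(z')$ be the smallest $k$ for which the retained layer $z'$ can be reached from $z$ by jumps of length at most $k$ through retained layers, with $d(z)=0$. Put

$$W(s)=\sum_{d(z')\le s}(1+K_{z'}),\qquad \tau=\min\big\{\ell,\ \inf\{s:W(s)>e^{\ell/2}\}\big\}.$$

For a small constant $a$, we choose

$$u(x,z')=a^2\int_{t}^{\tau}\frac{ds}{W(s)},\qquad t=\min\Big\{\tau,\ \max\big[a^{-1}\ln(1+|x|),\,d(z')\big]\Big\}.$$

Split each difference in (10) into a horizontal and a vertical part, using $2\cosh2(v+w)\le\cosh4v+\cosh4w$.

Across an in-plane bond, $u$ changes by at most $a$. Write a horizontal difference as a sum along a shortest path. For $a\ll1/\xi$, the horizontal terms are then bounded by $C\sum(1+K_{z'})(\nabla u)^2$, summed over in-plane bonds. Each layer has $8n+4$ bonds from $|x|=n$ to $|x|=n+1$. They correspond to an $s$-interval of length at most $1/[a(n+1)]$. Layer $z'$ contributes only where $s\ge d(z')$, and the weights of such layers add up to $W(s)$. The Schwarz inequality therefore gives

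$$\sum(1+K_{z'})(\nabla u)^2\le8a^3\int_0^\tau\frac{ds}{W(s)}=8a\,u_0 .$$

Next consider two layers with $d(z')<d(z'')=k$. They straddle one of at most two gaps of length $k$, so the sum of $e^{-|z'-z''|/\xi}$ over such pairs is at most $Ce^{-k/\xi}$. Their values of $u$ differ only for $|x|<e^{ak}$, and by at most $a^2k$. The vertical terms thus total at most $C\sum_ke^{(2a+4a^2-1/\xi)k}\le C$.

The field term is at most $Ch\,e^{(1/2+2a+2a^2)\ell}\le C$, and $\int_\tau^\ell ds/W\le\ell e^{-\ell/2}\le1$. For small $a$ we conclude that

$$\ln m_z\le C-c\sum_{1\le k\le\ell}\frac1{W(k)}.\tag{11}$$

The constants depend only on the decay bound for the weak material and on an upper bound for $\kappa$. Since $W(k)\le(1+K_u)N_k$, this proves the left half of (2).

The lower bound on $m_z$ needs one fact about a single plane. Let $M_n$ be the magnetization at the center of $\Lambda_n$, at coupling $K_c$, with the boundary spins aligned. Reference [15] proves that $M_{n'}/M_n\to d^{-1/8}$ whenever $n\to\infty$ and $n'/n\to d\in(0,\infty)$. As $M_n$ is positive and decreasing, it follows that

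$$M_n^2\le C(L/n)^{1/3}M_L^2\qquad(1\le n\le L).\tag{12}$$

We convert (12) into estimates for free domains at $K_c$. Pinning the boundaries of two boxes around $x$ and $y$ gives, in any such domain,

$$G(x,y)\le M_L^2\,f(x-y),\qquad f(w)=C\Big[1+\Big(\frac{L}{1+|w|}\Big)^{1/3}\Big].\tag{13}$$

For the converse, align the boundary of $\Lambda_n$ and let $v_x=1-|x|/n$. Integration by parts with $\sum_xv_x\partial_{\theta_x}$ gives the classical Bogoliubov inequality [16],

$$\Big(\sum_xv_x^2\langle\cos\theta_x\rangle\Big)^2\le K_c\sum_e(\nabla v)_e^2\;\Big\langle\Big(\sum_xv_x\sin\theta_x\Big)^2\Big\rangle .$$

Here $\langle\cos\theta_x\rangle\ge M_{2n}$ and $\sum(\nabla v)^2\le C$. By the third consequence of (7), the free box therefore satisfies $\sum_{x,y}G(x,y)\ge cn^4M_n^2$.

By (13), pairs with $|x-y|\le\delta n$ contribute at most $C\delta^{5/3}n^4M_n^2$. For a small fixed $\delta$, some pair with separation $(w_1,w_2)$, where $w_1>\delta n$ and $w_1\ge w_2\ge0$, must then have $G\ge cM_n^2$. Three reflections move this separation to $(w_1,0)$, then to $(t,0)$, and then to $(t-s,s)$, for any integers $0\le s\le t\le w_1$. Before each one we enlarge the domain by a bounded factor to make it symmetric. None of these steps lowers $G$. Taking $n\asymp L$ and using (12), we obtain an integer $A$ such that

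$$G(x,y)\ge cM_L^2\quad\text{if }|x-y|\le4L\text{ and the domain contains }x+\Lambda_{AL}.\tag{14}$$

To join the planes, we adapt the path estimator of Abbe et al. [17], which Garban and Spencer [8] applied to the XY model. Their paths use single bonds. Ours use entire critical regions.

Choose finite *blocks* $B$ with no bonds in common, and let $G_B$ be the correlation of block $B$ in isolation. A *route* from $r$ to $r'$ is a sequence of steps, each from a site $x$ to a site $y$ within one block, with no block used twice. For any probability distribution on routes,

$$G(r,r')^{-2}\le\mathbb E\prod_{B\ \mathrm{shared}}\Gamma_B,\qquad\Gamma_B=\frac{\langle\sigma_x\bar\sigma_y\bar\sigma_{x'}\sigma_{y'}\rangle_B}{G_B(x,y)\,G_B(x',y')}.\tag{15}$$

The average is over two independent routes, whose steps in a shared block are $x\to y$ and $x'\to y'$.

To prove (15), delete all bonds outside the blocks. Draw independent uniform angles $\vartheta$. In each block, independently draw a thermal configuration $\varphi^B$ and set $Y^B=\vartheta+\varphi^B$. Given all the $Y^B$, the angles $\vartheta$ form an XY model with phase shifts. By Ref. [11], the conditional mean of $e^{i(\vartheta_r-\vartheta_{r'})}$ has modulus at most $G(r,r')$.

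Let $X$ be the average over routes of $\prod_{\rm steps}e^{i(Y^B_x-Y^B_y)}/G_B(x,y)$. The $\vartheta$ telescope, so $Xe^{-i(\vartheta_r-\vartheta_{r'})}$ has mean one. Hence $1\le G(r,r')\,(\mathbb E|X|^2)^{1/2}$. Since $\mathbb E|X|^2$ is the right side of (15), the claim follows.

Our routes alternate horizontal and vertical steps. A horizontal step of scale $L$ uses a *tile*, a square of radius $(A+1)L$ in a strong layer, with couplings lowered to $K_c$. The step starts within $L$ of the center and has length at most $4L$. By (8), (13), and (14), after enlarging the constant in $f$,

$$\Gamma_{\rm tile}\le f(x-x')\,f(y-y').\tag{16}$$

A vertical step takes place at a *junction*, a grid of spacing $\lceil L^{1/4}\rceil$ filling a square of side $L$. Each grid point carries its own *post*. This is a block within distance $L^{1/4}/3$ of the vertical line through that point, with $G_B\ge L^{-1/4}$ between the heights at which routes enter and leave.

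A route picks one of the $\asymp L^{3/2}$ grid points uniformly, independently of its other choices. A post is shared only if both routes pick the same point, and then $\Gamma\le L^{1/2}$. Assign each factor $f$ in (16) to the junction where it is evaluated. A junction then contributes, on average, at most $1+C/L$ if neither adjacent tile is shared. In every case it contributes at most

$$\mathbb E\big[f(x-x')^2\,(1+L^{1/2}\delta_{xx'})\big]\le C+CL^{2/3+1/2-3/2}\le C_0.\tag{17}$$

A fixed end point with a single post contributes at most $L^C$.

We now construct the posts. Let $\lambda=I_1(\kappa)/I_0(\kappa)$ be the correlation across an isolated vertical bond, and set $\gamma=1+\ln(1/\lambda)$. Suppose that a family of strong layers is reserved for posts.

*For each $s\ge1$ there is an absolute constant $a_s$ with the following property. Assume that $0<z''-z'\le(2D)^s$, and that any $D$ consecutive layers strictly between $z'$ and $z''$ include a reserved one. Then $(0,z')$ and $(0,z'')$ are joined by a block of radius at most $e^{a_s\gamma D}$ in which their correlation is at least $e^{-a_s\gamma D}$. It uses only vertical bonds between these heights and horizontal bonds of reserved layers strictly between them.*

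For $s=1$, a vertical line has $G\ge\lambda^{2D}$. For the step from $s$ to $s+1$, advance repeatedly to the last reserved layer within distance $(2D)^s$, until $z''$ is within that distance. Each advance exceeds $(2D)^s/2$, so at most $4D$ layers are selected. Put a tile of scale $L=(3e^{a_s\gamma D})^4$, centered on the axis, in each of them. Connect consecutive tiles by junctions with level-$s$ posts, and use single posts at the two ends. Equations (15)–(17) give $G^{-2}\le L^CC_0^{4D}$, which completes the induction.

The final route leads from layer $z$ to the ghost. Let $n_k=\min(N_k,k^2)$. Choose nested sets $\mathcal S_k\ni z$, each consisting of $n_k$ consecutive layers among those counted by $N_k$. Number the strong layers in order and color them modulo $Q+1$, where $Q=2(A+1)$. Color $Q$ is reserved for posts. The set $\mathcal S_k$ spans at most $k^3$ layers, so the construction above applies throughout its span with $s=3$ and $D=2(Q+1)k$.

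Let $k_*$ be the first $k$ with $n_k\ge Q+2$. For $k\ge k_*$, each color occurs at least $cn_k$ times in $\mathcal S_k$. Note also that $\min(k_*,\ell)\le C(1+S_z)$. If $k_*>\ell$, a single ghost bond gives $m_z\ge I_1(h)/I_0(h)\ge h/3$, which already proves the right half of (2). Otherwise, define

$$L_j=e^{\gamma k_*/c_1}(1+1/Q)^j,\qquad k_j=\lfloor c_1\gamma^{-1}\ln L_j\rfloor .$$

For a small absolute constant $c_1$, posts spanning $\mathcal S_{k_j}$ meet the requirements of a junction of scale $L_j$.

Center junction $j$, and the tiles of scale $L_j$, at the lattice point nearest $(2QL_j,0)$. These tiles lie in the layers of $\mathcal S_{k_j}$ with color $j\bmod Q$. Different junctions are disjoint, and consecutive ones are within a step of length $4L_j$. Tiles $j<j'$ in the same layer have $L_{j'}\ge2L_j$, so they are disjoint by the choice of $Q$. Posts use no bonds of tiles.

The route starts in layer $z$ at the center of junction $0$. At stage $j$ it chooses one of the tiles of scale $L_j$, uniformly and independently. It reaches that layer through a post and crosses the tile to junction $j+1$. At the first $j\ge1$ with $L_j\ge(3/h)^4$, it exits through a ghost bond, which qualifies as a post.

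Two routes share tile $j$ with probability at most $C/n_{k_j}$, independently for different $j$. Each shared tile makes at most two junctions contribute $C_0$. Thus

$$m_z^{-2}\le L_0^C\prod_j\Big(1+\frac C{L_j}\Big)\Big(1+\frac C{n_{k_j}}\Big).$$

Each value of $k_j$ occurs at most $C\gamma$ times, and $k_j\le C\ell$. Since $n_k$ is nondecreasing and $1/n_k\le1/N_k+1/k^2$, we obtain

$$-\ln m_z\le C\gamma\,[1+S_z(\ell)]\tag{18}$$

with an absolute constant $C$. This completes the proof of (2). Equation (18) requires neither an upper bound on $K_z$ nor any assumption on the weak layers.

We turn to random stacks. In a stationary ergodic sequence, each finite cluster at scale $k$ contributes exactly one to the sum of $1/N_k$ over its members, and has exactly one gap longer than $k$ above it. The mean of $1/N_k$ over strong layers is therefore the fraction of gaps longer than $k$. Summing over $k$, the mean of $S_z(\infty)$ over strong layers is $R-1$, where $R$ is the mean gap. This is finite, which proves order for all such sequences.

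For independent layers, the gaps on both sides of any layer are geometric. With $q_k=(1-1/R)^k$,

$$\mathrm{Prob}(N_k=n)=n\,q_k^2(1-q_k)^{n-1}.\tag{19}$$

Hence $\overline{1/N_k}=q_k$ and $\overline{S_z(\infty)}=R-1$, which proves the first part of (3).

For the bulk magnetization, assume $\ell\ge\ln R$ and $R$ large. Put $k=\lfloor\min(\ell,R)\rfloor$ and $\Omega=\ln(eR/k)$, so that $1\le\Omega\le Ck$. We have $S_z\ge k/N_k$ and $1-q_k\le\min(k/R,3/4)\le e^{-c\Omega}$. Equations (2) and (19) then give

$$m\le C\sum_{n\ge1}n\,e^{-c\Omega(n-1)-ck/n}\le Ce^{-c\sqrt{k\Omega}} .$$

The matching lower bound comes from a graded stack. Let $n=\lceil\sqrt{k/\Omega}\,\rceil$. Require the successive gaps $\Delta_i$ above layer $z$ to satisfy

$$\Delta_i\le\lceil k\,i^2/n^2\rceil\quad(i\le n),\qquad\Delta_i\le R\sqrt{i/n}\quad(i>n).\tag{20}$$

The first set of conditions has probability at least $(k/2R)^n(n!/n^n)^2\ge e^{-C\Omega n}$. The second has probability at least $\prod_{i>n}(1-e^{-\sqrt{i/n}/2})\ge e^{-Cn}$.

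When (20) holds, $N_{k'}\ge n\sqrt{k'/k}$ for $k'\le k$, and $N_{k'}\ge n(k'/R)^2$ for $k'>R$. Therefore $S_z(\ell)\le Ck/n$, and

$$-\ln m\le C(\Omega n+k/n)\le C\sqrt{k\Omega}.$$

This proves (4) and the second part of (3). The grading matters: requiring $n$ *adjacent* strong layers would cost $n\ln R$ and give only $-\ln m\le C(R\ln R)^{1/2}$ in zero field.

For exponentially distributed exchange, a layer is strong with probability $1/R=e^{-K_cT/J_0}$, and $\gamma=O(\ln T)$ as $T\to\infty$. Equations (18)–(20) give $-\overline{\ln m_z}\le C\gamma R$ and $-\ln m\le C\gamma\sqrt R$.

For the opposite bounds, take $K_l=K_c-\delta$. A plane at this coupling has finite susceptibility. By the Simon-Rivasseau inequality [18], the weak stack then decays exponentially, uniformly for small $\kappa$. Apply (11) and keep the terms up to $k=\lfloor e^{K_lT/J_0}\rfloor$, which gives $\ln m_z\le C-ck/W(k)$.

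By (19), the number of layers in $W(k)$ has an exponential tail, uniformly in large $T$. Given the retained set, their couplings are independent and exceed $K_l$ by at most exponential variables of mean $J_0/T$. So $W(k)$ also has a uniform exponential tail. It follows that

$$-\overline{\ln m_z}\ge ck-C,\qquad m\le Ce^{-c\sqrt k}+\mathrm{Prob}\big[W(k)>\sqrt k\,\big]\le Ce^{-c\sqrt k}.$$

Letting $T\to\infty$ and then $\delta\to0$ proves (5).

The bounds also cover films of finite thickness. The routes stay between layer $z$ and the strong layers, and padding the film with weak layers can only raise $m_z$. For a film with $N$ strong layers, (2) gives $-\ln m_z\asymp\ell/N$ at the lowest fields. The limiting exponent is thus set by all the strong layers together, whereas the independent-region estimate of Ref. [3] involves only the thickest rare region.

To summarize, the series (1) fixes the logarithm of the order parameter, up to constants, for any stacking of KT planes. It decides whether the stack orders, separates typical from bulk magnetization, and yields the equation of state.

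These results have three limitations. The constants in (2)–(4) are not sharp. The lower bounds on $m_z$ use (12), which we take from the recent preprint [15]; the upper bounds do not. Finally, for bounded disorder close to the upper Griffiths temperature $T_u$, the KT units are thick slabs, and our proof does not cover that regime. If one accepts the scaling relation $\ln R\propto(T_u-T)^{-\nu}$ of Ref. [3], then (3) predicts that the coefficient in its double-exponential law is halved for the bulk magnetization. Equivalently, $|\ln m|$ should grow as the square root of the Griffiths dynamical exponent. This extension is a prediction only, although (5) establishes the same factor of two for unbounded disorder.

The results carry over to neutral layered superfluids described by (6), with $m_z$ the condensate amplitude. They also suggest an experiment on magnetic multilayers or stacked atomic gases. In a periodic stack of spacing $R$, every layer has $S_z(\infty)\asymp R$, so $-\ln m\asymp R$. A random stack of the same composition has $-\ln m\asymp\sqrt R$. Shuffling the layers should therefore raise the bulk order parameter exponentially, while concentrating it in a small fraction of the sample.
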